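\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\mE}{\mathbb E}
\newcommand{\mL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\dif}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Maximal regularity by a geometric series]
{A short proof of $L^q(L^p)$-maximal regularity for nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: }maximal regularity, L\'evy process, Fourier multiplier,
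transference, interpolation}

\begin{abstract}
Combining an average over L\'evy paths with a geometric series, we give a short
proof of X.~Zhang's $L^q(\mR;L^p(\mR^d))$-maximal regularity theorem for singular
and non-symmetric L\'evy operators. The analytic tools are Riesz--Thorin
interpolation and the classical multiplier theorem, which is applied only to the
powers of two explicit smooth symbols. No heat kernel estimate and no local
estimate of solutions is needed. The L\'evy measures enter only through two
pointwise bounds on their exponents.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,2)$ and $\lambda\geq0$. We study the nonlocal parabolic equation
\begin{equation}\label{PDE}
\partial_tu-\cL^{\nu_1}u+\vartheta(t)\cdot\nabla u+\lambda u=f .
\end{equation}
Here $\vartheta$ is bounded and measurable, and for a L\'evy measure $\nu$ on $\mR^d$,
$$
\cL^\nu u(x):=\int_{\mR^d}\big[u(x+y)-u(x)-y^{(\alpha)}\cdot\nabla u(x)\big]\nu(\dif y),
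$$
where $y^{(\alpha)}$ equals $0$, $y1_{|y|\leq1}$ or $y$ according as $\alpha<1$,
$\alpha=1$ or $\alpha>1$. Suppose that $\nu_1$ dominates a nondegenerate
$\alpha$-stable L\'evy measure, and that $\nu_2$ is dominated by an $\alpha$-stable
one and satisfies a cancellation condition if $\alpha=1$. The main theorem of Zhang
\cite[Theorem 4.2]{Zh} says that the Duhamel solution of \eqref{PDE} satisfies
\begin{equation}\label{MR}
\|\cL^{\nu_2}u\|_{L^q(\mR;L^p(\mR^d))}\leq C\|f\|_{L^q(\mR;L^p(\mR^d))},
\qquad p,q\in(1,\infty).
\end{equation}
The difficulty is that the symbols $\psi_1,\psi_2$ of $-\cL^{\nu_1},-\cL^{\nu_2}$ are
rough. Already the stable symbol $|\xi_1|^\alpha+|\xi_2|^\alpha+|\xi_1+\xi_2|^\alpha$
with $\alpha<1$ violates the derivative conditions of the Mikhlin and Marcinkiewicz
theorems.

Zhang first reduces to a stable $\nu_1$. He then proves an $L^\infty$--$BMO$ bound
from heat kernel estimates, commutator estimates and a maximum principle, applies the
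Fefferman--Stein theorem, and reaches $q\neq p$ by a tensor product argument of Krylov.
Later proofs of estimates of this type follow two main routes. Mikulevi\v cius and
Phonsom \cite{MP} derive H\"ormander's condition from bounds on transition densities
and apply the Calder\'on--Zygmund theorem; see \cite{KKL,CKP} for mixed norm results
in the same spirit. Dong and Ryu \cite{DR} treat more general, time dependent measures
for $q=p$ by local estimates, a level set argument and maximal functions adapted to
the measure; an earlier elliptic result based on local estimates is \cite{DK}.
Two softer methods give parts of \eqref{MR}. Lamberton's theorem \cite{La} covers
$\nu_2=\nu_1$ when the semigroup is analytic, but does not compare two different
operators. Martingale transforms \cite{BB,BBB} do compare L\'evy operators in $L^p$,
but they produce only symmetric symbols.

Our aim is to prove \eqref{MR} in full without estimating a heat kernel or localizing
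the equation. Let $\tau$ be the variable dual to $t$, and write $a=|\xi|^\alpha$ and
$B=\lambda+\ii\tau+\psi_1(\xi)$. When $\vartheta=0$, the estimate concerns the Fourier
multiplier
\begin{equation}\label{Idea}
\frac{\psi_2}{B}=\frac aB\cdot\frac{\psi_2}{a}
=\sum_{n\geq1}\Big(\frac{a}{a+B}\Big)^n\cdot
\sum_{n\geq1}\Big(\frac{\psi_2}{a+\psi_2}\Big)^n .
\end{equation}
On $L^2$ the terms of both series decay geometrically. On $L^q(L^p)$ they grow at most
polynomially, because an average over L\'evy paths removes $\psi_1$ and $\psi_2$
altogether and leaves the powers of $a/(a+\ii\tau)$ and $\ii\tau/(a+\ii\tau)$.
By interpolation both series converge on every $L^q(L^p)$.

The individual devices are known. Averaging over paths is Step 1 of Zhang's proof.
It is developed systematically by Krylov and Priola \cite{KP}, who trace it to
Krylov's work on stochastic PDEs, and it is a form of transference \cite{CW}.
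Interpolating $L^2$-decay against crude $L^p$-bounds is a standard method, see
\cite{DRF}, and the restriction of a multiplier to $\tau=0$ goes back to de Leeuw
\cite{dL}. What appears to be new is their combination through \eqref{Idea}. In
\cite{Zh} the average removes only the excess of $\nu_1$ over a stable measure, and a
singular stable operator remains to be analysed. In \eqref{Idea} a fractional
Laplacian has been inserted in each denominator, so the whole L\'evy process can be
removed.

Section 2 contains two elementary symbol bounds and states the two classical theorems
that we quote. In Section 3 we estimate the multiplier \eqref{Idea}. In Section 4 we
state Zhang's theorem precisely and deduce it.

\medskip
{\bf Notations:}
\begin{enumerate}[$\bullet$]
\item $\|\cdot\|_p$ is the norm of $L^p(\mR^d)$, and $p':=p/(p-1)$.
\item $\mL^q_p:=L^q(\mR;L^p(\mR^d))$, and $\langle\cdot,\cdot\rangle$ is the inner
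product of $L^2(\mR^{1+d})$.
\item $\cF f(\tau,\xi)$ is the Fourier transform in $(t,x)$, and $\hat f(t,\xi)$ is the
Fourier transform in $x$ alone. Both are normalized to be unitary.
\end{enumerate}

{\bf Convention:} Symbols are only considered for $\xi\neq0$. The value of $C$ may
change from line to line.

\section{Preliminaries}

By a \emph{L\'evy exponent} we mean a function $\psi$ such that
$\mE e^{\ii\xi\cdot L_t}=e^{-t\psi(\xi)}$, $t\geq0$, for some L\'evy process $L$ in
$\mR^d$ (see \cite{Sa}). In particular $\re\psi\geq0$. Using an independent copy for
negative times, we extend $L$ to a c\`adl\`ag process on $\mR$ such that $L_t-L_s$ has
the law of $L_{t-s}$ whenever $s<t$. The operator $-\cL^\nu$ has the symbol
\begin{equation}\label{LK}
\psi_\nu(\xi):=\int_{\mR^d}\big(1+\ii\xi\cdot y^{(\alpha)}-e^{\ii\xi\cdot y}\big)\nu(\dif y).
\end{equation}
This is the exponent of a L\'evy process $L^\nu$, and we put
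$\cP^\nu_tf(x):=\mE f(x+L^\nu_t)$.

Given finite measures $\Sigma_1,\Sigma_2$ on $\mS^{d-1}$, define the $\alpha$-stable
L\'evy measures
$$
\nu^{(\alpha)}_j(A):=\int_{\mS^{d-1}}\int_0^\infty1_A(r\theta)\,
\frac{\dif r}{r^{1+\alpha}}\,\Sigma_j(\dif\theta),\qquad j=1,2 .
$$
The hypothesis of \cite[Theorem 4.2]{Zh} on the L\'evy measures $\nu_1,\nu_2$ is the
following.
\begin{enumerate}[{\bf (H)}]
\item $\nu_1\geq\nu_1^{(\alpha)}$, where
$\int_{\mS^{d-1}}|\theta_0\cdot\theta|^\alpha\Sigma_1(\dif\theta)>0$ for every
$\theta_0\in\mS^{d-1}$. Moreover $\nu_2\leq\nu_2^{(\alpha)}$, and if $\alpha=1$, then
$\int_{r\leq|y|\leq R}y\,\nu_2(\dif y)=0$ for all $0<r<R<\infty$.
\end{enumerate}
Since $\nu_1$ has no upper bound, \eqref{LK} may diverge for it. In that case
$L^{\nu_1}$ may be any L\'evy process with L\'evy measure $\nu_1$, and $\psi_{\nu_1}$
denotes its exponent.

We use {\bf (H)} through the next lemma, which is also found in \cite[Section 2]{Zh}.

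\begin{lemma}\label{Sym}
Under {\bf (H)} there are $\kappa_1,\kappa_2>0$, depending only on
$\alpha,\nu_1^{(\alpha)},\nu_2^{(\alpha)}$, such that $\psi_j:=\psi_{\nu_j}$ satisfy
\begin{equation}\label{Kappa}
\re\psi_1(\xi)\geq\kappa_1|\xi|^\alpha,\qquad|\psi_2(\xi)|\leq\kappa_2|\xi|^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
\re\psi_1(\xi)\geq\int_{\mR^d}(1-\cos(\xi\cdot y))\nu_1^{(\alpha)}(\dif y)
=\int_0^\infty\frac{1-\cos r}{r^{1+\alpha}}\dif r
\int_{\mS^{d-1}}|\xi\cdot\theta|^\alpha\Sigma_1(\dif\theta).
$$
The right side is continuous, positive for $\xi\ne0$ and homogeneous of degree
$\alpha$, which gives the first bound.

For $\alpha=1$, the cancellation condition allows us to replace $1_{|y|\leq1}$ by
$1_{|\xi||y|\leq1}$ in the formula for $\psi_2(\xi)$, since spheres are $\nu_2$-null.
The integrand in \eqref{LK} is then bounded by $2\phi(|\xi||y|)$, where $\phi(s)$ is
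$s\wedge1$, $s^2\wedge1$ or $s^2\wedge s$ according as $\alpha<1$, $\alpha=1$ or
$\alpha>1$. Hence
$$
|\psi_2(\xi)|\leq2\Sigma_2(\mS^{d-1})\,|\xi|^\alpha\int_0^\infty\phi(s)s^{-1-\alpha}\dif s,
$$
and the last integral is finite.
\end{proof}

For $m\in L^\infty(\mR^{1+d})$ let $T_mf:=\cF^{-1}(m\cF f)$. For $p,q\in(1,\infty)$ let
$[m]_{p,q}\in[0,\infty]$ be the norm of $T_m$ on $\mL^q_p$, that is, the best constant in
$$
|\langle T_mf,g\rangle|\leq[m]_{p,q}\|f\|_{\mL^q_p}\|g\|_{\mL^{q'}_{p'}},
\qquad f\in L^2\cap\mL^q_p,\quad g\in L^2\cap\mL^{q'}_{p'} .
$$
This norm is submultiplicative, and $[m]_{2,2}=\|m\|_\infty$. Rescaling $t$ shows that
\begin{equation}\label{Dil}
[m(\eps\,\cdot,\cdot)]_{p,q}=[m]_{p,q},\qquad\eps>0 .
\end{equation}
By Plancherel's identity and dominated convergence,
\begin{equation}\label{Fatou}
[m]_{p,q}\leq\sup_k\,[m_k]_{p,q}\quad\text{if }m_k\to m\text{ boundedly a.e.}
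\end{equation}

We quote two classical theorems. For $q=p$ the first one is the Marcinkiewicz
multiplier theorem \cite[Chapter IV, \S6]{St}. Put $D_0:=\tau\partial_\tau$,
$D_j:=\xi_j\partial_{\xi_j}$ for $1\leq j\leq d$, and
$D^\gamma:=D_0^{\gamma_0}\cdots D_d^{\gamma_d}$.

\begin{theorem}[Marcinkiewicz--Lizorkin \cite{Li}]\label{ML}
Let $m$ be smooth off the coordinate hyperplanes of $\mR^{1+d}$, and suppose that
$|D^\gamma m|\leq M$ there for all $\gamma\in\{0,1\}^{1+d}$. Then
$[m]_{p,q}\leq C(d,p,q)M$ for all $p,q\in(1,\infty)$.
\end{theorem}

\begin{theorem}[Riesz--Thorin for mixed norms \cite{BP}]\label{RT}
Let $\theta\in(0,1)$ and $p_1,q_1\in(1,\infty)$, and put
$\frac1p=\frac\theta2+\frac{1-\theta}{p_1}$ and
$\frac1q=\frac\theta2+\frac{1-\theta}{q_1}$. Then
$[m]_{p,q}\leq\|m\|_\infty^\theta\,[m]_{p_1,q_1}^{1-\theta}$.
\end{theorem}

\section{A multiplier theorem for L\'evy exponents}

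In this section $p,q\in(1,\infty)$. For $\lambda\geq0$ and a L\'evy exponent $\psi$, set
$$
w(\tau,\xi):=\frac{|\xi|^\alpha}{|\xi|^\alpha+\ii\tau},\qquad
w_{\lambda,\psi}(\tau,\xi):=\frac{|\xi|^\alpha}{|\xi|^\alpha+\ii\tau+\lambda+\psi(\xi)} .
$$
The first lemma is the only place where Theorem \ref{ML} is used.

\begin{lemma}\label{Model}
For all $n\geq1$,
$$
[w^n]_{p,q}+[(1-w)^n]_{p,q}\leq C(d,\alpha,p,q)\,n^{d+1}.
$$
\end{lemma}

\begin{proof}
Let $\sigma_j:=\xi_j^2/|\xi|^2$. For $1\leq j,k\leq d$ we have $D_0\sigma_k=0$ and
$$
D_0w=-w(1-w),\qquad D_jw=\alpha\sigma_jw(1-w),\qquad
D_j\sigma_k=2\sigma_j(\delta_{jk}-\sigma_k).
$$
So each $D^\gamma w$ is a polynomial in $w,\sigma_1,\dots,\sigma_d$, and is therefore
bounded. Let $h$ be $w$ or $1-w$; in both cases $|h|\leq1$. For
$\gamma\in\{0,1\}^{1+d}$, Leibniz's rule writes $D^\gamma(h^n)$ as a sum of
$n^{|\gamma|}$ products of $n$ factors, and in each product all but at most $d+1$
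factors equal $h$. Thus $|D^\gamma(h^n)|\leq Cn^{d+1}$, and Theorem \ref{ML} applies.
\end{proof}

The second lemma adds an arbitrary L\'evy exponent to the denominator at no cost.

\begin{lemma}\label{Av}
For every polynomial $F$, every L\'evy exponent $\psi$ and every $\lambda\geq0$,
$$
[F(w_{\lambda,\psi})]_{p,q}\leq[F(w)]_{p,q}.
$$
\end{lemma}

\begin{proof}
Let $(L_t)_{t\in\mR}$ have exponent $\psi$, and let $\eta$ be an independent Cauchy
variable, $\mE e^{\ii r\eta}=e^{-|r|}$. Define the random operator
$$
Uf(t,x):=e^{-\ii\lambda\eta t}f(t,x-L_t).
$$
Each realization of $U$ is an isometry of $\mL^q_p$, of $\mL^{q'}_{p'}$ and of $L^2$.
It is therefore enough to prove that
\begin{equation}\label{Key}
\langle T_{F(w_{\lambda,\psi})}f,g\rangle=\mE\langle T_{F(w)}Uf,Ug\rangle,
\qquad f,g\in L^2(\mR^{1+d}).
\end{equation}
This is clear for constant $F$, so by linearity we may take $F(z)=z^n$ with $n\geq1$.

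The gamma density $k_n(r,\xi):=|\xi|^{n\alpha}r^{n-1}e^{-r|\xi|^\alpha}/(n-1)!$ on
$\{r>0\}$ satisfies
$$
\int_0^\infty e^{-rz}k_n(r,\xi)\dif r=\Big(\frac{|\xi|^\alpha}{|\xi|^\alpha+z}\Big)^n,
\qquad\re z\geq0 .
$$
Take $z=\ii\tau$ and $z=\ii\tau+\lambda+\psi(\xi)$. We see that $T_{w^n}$ and
$T_{w_{\lambda,\psi}^n}$ act on $\hat f(\cdot,\xi)$ by convolution in time with
$k_n(r,\xi)$ and $e^{-r(\lambda+\psi(\xi))}k_n(r,\xi)$, respectively. Since
$\widehat{Uf}(t,\xi)=e^{-\ii\lambda\eta t-\ii\xi\cdot L_t}\hat f(t,\xi)$, we obtain
$$
\langle T_{w^n}Uf,Ug\rangle=\int_{\mR^{1+d}}\!\int_0^\infty
e^{\ii\lambda\eta r+\ii\xi\cdot(L_t-L_{t-r})}\,k_n(r,\xi)\,
\hat f(t-r,\xi)\,\overline{\hat g(t,\xi)}\,\dif r\,\dif t\,\dif\xi .
$$
The modulus of the integrand is not random, and its integral is at most
$\|f\|_{L^2}\|g\|_{L^2}$. Hence we may take the expectation inside. This replaces the
exponential by $e^{-r(\lambda+\psi(\xi))}$ and gives \eqref{Key}.
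\end{proof}

\begin{theorem}\label{Mult}
Let $\psi_1,\psi_2$ be any L\'evy exponents satisfying \eqref{Kappa}. Then for all
$p,q\in(1,\infty)$ and $\lambda\geq0$,
$$
\Big[\frac{\psi_2(\xi)}{\lambda+\ii\tau+\psi_1(\xi)}\Big]_{p,q}
\leq C(d,\alpha,p,q,\kappa_1,\kappa_2).
$$
\end{theorem}

\begin{proof}
Put $h_1:=w_{\lambda,\psi_1}$ and $h_2:=\psi_2/(|\xi|^\alpha+\psi_2)$, so that
\begin{equation}\label{Fact}
\frac{\psi_2}{\lambda+\ii\tau+\psi_1}=\frac{h_1}{1-h_1}\cdot\frac{h_2}{1-h_2}.
\end{equation}
Since $\re\psi_2\geq0$, we have
$\big||\xi|^\alpha+\psi_2\big|^2\geq|\xi|^{2\alpha}+|\psi_2|^2$. So \eqref{Kappa} gives
\begin{equation}\label{L2}
\|h_j\|_\infty\leq\rho:=\max\Big\{\frac1{1+\kappa_1},
\frac{\kappa_2}{\sqrt{1+\kappa_2^2}}\Big\}<1,\qquad j=1,2 .
\end{equation}
Next, for all $p,q\in(1,\infty)$ and $n\geq1$,
\begin{equation}\label{Lp}
[h_j^n]_{p,q}\leq C(d,\alpha,p,q)\,n^{d+1},\qquad j=1,2 .
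\end{equation}
For $j=1$ this follows from Lemmas \ref{Model} and \ref{Av} with $F(z)=z^n$. For $j=2$,
note that $1-w_{0,\psi_2}(\eps\tau,\xi)$ is bounded by $1$ and tends to $h_2(\xi)$ as
$\eps\to0$. By \eqref{Dil}, \eqref{Fatou} and Lemma \ref{Av} with $F(z)=(1-z)^n$,
$$
[h_2^n]_{p,q}\leq[(1-w_{0,\psi_2})^n]_{p,q}\leq[(1-w)^n]_{p,q},
$$
and Lemma \ref{Model} applies again.

Now fix $p,q$, and choose $\theta>0$ so small that the numbers $p_1,q_1$ determined by
the relations in Theorem \ref{RT} lie in $(1,\infty)$. Interpolating \eqref{L2} with
\eqref{Lp} at $(p_1,q_1)$, we get $[h_j^n]_{p,q}\leq Cn^{d+1}\rho^{\theta n}$. The series
$\sum_{n\geq1}h_j^n$ converges uniformly to $h_j/(1-h_j)$, so by \eqref{Fatou},
$$
\Big[\frac{h_j}{1-h_j}\Big]_{p,q}\leq C\sum_{n\geq1}n^{d+1}\rho^{\theta n}<\infty .
$$
In view of \eqref{Fact}, this proves the theorem.
\end{proof}

\section{Maximal regularity for the nonlocal parabolic equation}

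Let $\Theta_{t,s}:=\int_s^t\vartheta(r)\dif r$. The evolution operators of \eqref{PDE}
with $\lambda=0$ are
$$
\cT^{\nu_1}_{t,s}f(x):=\mE f\big(x-\Theta_{t,s}+L^{\nu_1}_{t-s}\big),\qquad s\leq t .
$$
On $L^p(\mR^d)$ we understand $\cL^{\nu_2}$ in the sense of distributions. This is
legitimate because, by Taylor's formula, its adjoint maps $C_0^\infty(\mR^d)$ into
$L^1\cap L^\infty$. For the same reason $\cL^{\nu_2}$ is a closed operator in
$L^p(\mR^d)$, and hence in $\mL^q_p$.

We can now prove \cite[Theorem 4.2]{Zh}.

\begin{theorem}\label{Main}
Assume {\bf (H)}, and let $p,q\in(1,\infty)$. There is a constant $C$, depending only on
$\nu_1^{(\alpha)},\nu_2^{(\alpha)},\alpha,p,q,d$, such that
\begin{equation}\label{Est}
\int_T^S\Big\|\cL^{\nu_2}\int_T^te^{-\lambda(t-s)}\cT^{\nu_1}_{t,s}f(s,\cdot)\dif s
\Big\|_p^q\dif t\leq C\int_T^S\|f(t,\cdot)\|_p^q\dif t
\end{equation}
for all bounded measurable $\vartheta:\mR\to\mR^d$, all $\lambda\geq0$, all
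$-\infty\leq T<S\leq\infty$ and all $f\in L^q((T,S);L^p(\mR^d))$.
\end{theorem}

If $\lambda=0$ and $T=-\infty$, the inner integral need not converge. The function
inside the norm then means its limit in $L^q((-\infty,S);L^p(\mR^d))$ as
$T\downarrow-\infty$, whose existence is part of the assertion.

\begin{proof}
Extend $f$ by zero outside $(T,S)$, and write $\cP_t:=\cP_t^{\nu_1}$.

{\bf (Step 1)}. With $\tilde f(s,x):=f(s,x+\Theta_{s,0})$ we have
$$
\cT^{\nu_1}_{t,s}f(s,x)=(\cP_{t-s}\tilde f(s,\cdot))(x-\Theta_{t,0}).
$$
Translations commute with $\cL^{\nu_2}$ and preserve $\|\cdot\|_p$. So we may assume
that $\vartheta=0$.

{\bf (Step 2)}. Let $\lambda>0$. The operator
$Gf(t):=\int_0^\infty e^{-\lambda r}\cP_rf(t-r)\dif r$ is bounded on $\mL^q_p$, and on
$L^2$ it is the multiplier $(\lambda+\ii\tau+\psi_{\nu_1})^{-1}$. Thus for
$f\in L^2\cap\mL^q_p$ we have $\cL^{\nu_2}Gf=-T_mf$ with
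$m=\psi_{\nu_2}/(\lambda+\ii\tau+\psi_{\nu_1})$. Lemma \ref{Sym} and Theorem \ref{Mult}
yield
$$
\|\cL^{\nu_2}Gf\|_{\mL^q_p}\leq C\|f\|_{\mL^q_p},
$$
with $C$ independent of $\lambda$. By density and the closedness of $\cL^{\nu_2}$, this
holds for all $f\in\mL^q_p$, which gives \eqref{Est}.

{\bf (Step 3)}. Let $\lambda=0$, and suppose first that $T,S$ are finite. For $\eps>0$,
$$
\int_T^t\cP_{t-s}f(s)\dif s
=e^{\eps t}\int_T^te^{-\eps(t-s)}\cP_{t-s}\big(e^{-\eps s}f(s)\big)\dif s .
$$
So Step 2 gives \eqref{Est} with the constant $Ce^{q\eps(S-T)}$, and we let
$\eps\downarrow0$. The case $S=\infty$ follows by monotone convergence.

Finally let $T=-\infty$. Applying what we have proved to $f1_{(T'',T')}$, we see that
the functions $\cL^{\nu_2}\int_{-\infty}^t\cP_{t-s}(f1_{(T',S)})(s)\dif s$ are Cauchy in
$L^q((-\infty,S);L^p(\mR^d))$ as $T'\downarrow-\infty$. Their limit satisfies
\eqref{Est}. If the inner integral in \eqref{Est} converges in $L^p$ for a.e.\ $t$, then
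by closedness this limit is $\cL^{\nu_2}$ applied to that integral.
\end{proof}

The proof is now complete, and the remarks below are not needed for it.

\begin{remark}
Theorem \ref{Mult} requires only \eqref{Kappa}. It therefore also covers measures that
dominate no stable measure, such as the example
$\sum_{j\leq d}\sum_{k\in\mathbb Z}2^{-k\alpha}(\delta_{2^ke_j}+\delta_{-2^ke_j})$ of
\cite{DR}. The first bound in \eqref{Kappa} cannot be weakened: for
$\psi_2=|\xi|^\alpha$ and $\lambda=0$, the supremum of the modulus of the multiplier
over $\tau$ is $|\xi|^\alpha/\re\psi_1(\xi)$. Also, \eqref{Dil} and \eqref{Fatou} give
$[\psi_2/\psi_1]_{p,p}\leq C$, which is the comparison
$\|\cL^{\nu_2}u\|_p\leq C\|\cL^{\nu_1}u\|_p$ of \cite[Theorem 4.3]{Zh}.
\end{remark}

\begin{remark}
The unmixed Marcinkiewicz theorem is enough, at the price of a few more lines. The
factor $h_2/(1-h_2)$ does not depend on $\tau$, so for it only $q=p$ is needed. For
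$h_1$, any polynomial bound on $[w^n]_{p,q}$ will do. Write
$k_n(r,\xi)=r^{-1}g_n(r|\xi|^\alpha)$ with $g_n(s)=s^ne^{-s}/(n-1)!$. Then
$0\leq g_n\leq n$ and $sg_n'=n(g_n-g_{n+1})$, so $|(s\partial_s)^jg_n|\leq C_jn^{j+1}$.
By Marcinkiewicz's theorem in $\mR^d$, the $L^p(\mR^d)$-multiplier norms of
$k_n(r,\cdot)$ and $\partial_rk_n(r,\cdot)$ are at most $Cn^{d+2}r^{-1}$ and
$Cn^{d+2}r^{-2}$. The theorem of Benedek, Calder\'on and Panzone \cite{BCP} on
operator-valued convolutions in one variable then turns $[w^n]_{p,p}\leq Cn^{d+1}$ into
$[w^n]_{p,q}\leq Cn^{d+2}$.
\end{remark}

\end{document}
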